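\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}

\title{Generalised rays and the uniqueness of\\ coarse homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitchener's uniqueness theorem says that a natural transformation of coarse homology theories which is an isomorphism on a point and on generalised rays is an isomorphism on finite coarse $CW$-complexes. We deduce it from a single Mayer--Vietoris sequence: up to coarse equivalence, such a complex is the intersection of two generalised rays whose union is again a generalised ray. We also give a short proof of the amended theorem in Mitchener's addendum.

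\medskip
\noindent{\bf AMS Classification}\quad 55N35, 55N40

\noindent{\bf Keywords}\quad Coarse geometry, generalised ray, coarse $CW$-complex
\end{abstract}

\section{Introduction}

A coarse homology theory measures the structure of a space at large scales. Its main computational tool is the coarse Mayer--Vietoris sequence of Higson, Roe and Yu \cite{HRY}. Working with the abstract coarse spaces of \cite{HPR}, Mitchener \cite{M1} took this sequence and coarse homotopy-invariance as axioms. He introduced finite coarse $CW$-complexes, whose $0$-cells are called {\em generalised rays}. His main result, theorem 5.10 of \cite{M1}, is that a natural transformation of theories is an isomorphism on these complexes as soon as it is one on the point and on all generalised rays.

The proof in \cite{M1} analyses the attachment of a cell, treats spheres by induction on the dimension, and then treats complexes by induction on the number of cells. The same scheme is used in section 4 of \cite{M2} and in theorem 2.17 of \cite{M3}, and we know of no other proof. The comparison theorems of Bunke and Engel \cite{BE} concern a different system of axioms.

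In this article we put the complex in the position of the {\em intersection} in a Mayer--Vietoris sequence. We replace it by a countable net, place the points of the net at the squares $0,1,4,9,\ldots$ on the horizontal axis of the plane, and join consecutive points by an upper and a lower arc. The upper arcs, the lower arcs, and all the arcs together can each be traced by a path running to infinity, so each is coarsely a generalised ray. One application of the five lemma then proves the theorem. Spheres, collars and contractions of cells play no part. The hypothesis on the point is not needed, and the conclusion holds for every space with a net, including every unbounded proper metric space.

Two ideas here are borrowed. Writing a space as the intersection of two simple ones is the suspension argument of algebraic topology. That a curve winding through a large space is a generalised ray was observed, for the plane, in example 2.1 of \cite{M2}.

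That example led Mitchener to narrow his definitions in \cite{M2} and to restate the theorem for the narrower rays and complexes. The amended theorem is the one he applies to the coarse assembly map. It is a different statement, with a weaker hypothesis, and the argument above does not reach it, since we use the full breadth of the original definition of a ray. To cover both forms, we give an independent proof of the amended one at the end. That proof keeps the classical idea of attaching one cell at a time, but a single induction handles both spheres and complexes, and all the geometry comes from truncating coordinates.

Sections \ref{cat} and \ref{hom} set out the definitions. Sections \ref{rays} and \ref{CW} prove the theorem of \cite{M1}. Section \ref{restricted}, which is not needed for that proof, treats the theorem of \cite{M2}.

\section{The coarse category} \label{cat}

Our definitions are those of \cite{M1}.

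\begin{definition}
A {\em coarse structure} on a set $X$ is a family of subsets of $X\times X$, the {\em entourages}, which covers $X\times X$ and is closed under subsets, finite unions, inverses and composition.\footnote{In \cite{M1} a structure is given by a cofinal family of entourages, and equivalent families are identified. This comes to the same thing.} It is {\em unital} if the diagonal is an entourage.
\end{definition}

For an entourage $M$ and a subset $A$, let $M[A]$ be the set of $x$ with $(x,a)\in M$ for some $a\in A$, and put $M(x)=M[\{x\}]$. Subsets of the sets $M(x)$ are {\em bounded}. If $A$ is bounded then so is $M[A]$, and a finite union of bounded sets is bounded.

A map $f$ is {\em controlled} if the image $f(M)$ of each entourage $M$ under $f\times f$ is an entourage. It is {\em coarse} if, in addition, bounded sets have bounded preimages. Maps $f$ and $g$ are {\em close} if the pairs $(f(x),g(x))$ form an entourage. A {\em coarse equivalence} is a coarse map that has a coarse inverse up to closeness.

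A subset $A\subseteq X$ carries the entourages of $X$ contained in $A\times A$. It is {\em coarsely dense} if $M[A]=X$ for some entourage $M$. In this case $X$ is unital and the inclusion is a coarse equivalence: an inverse sends $x$ to any $a\in A$ with $(x,a)\in M$. The structure on a product is generated by products of entourages. The structure on a finite disjoint union is generated by the entourages of the summands and by products of bounded sets.

\begin{definition}
A coarse structure on a Hausdorff space is {\em compatible} with the topology if each entourage lies in an open one and bounded sets have compact closure. A {\em generalised ray} is $[0,\infty)$ with any compatible unital coarse structure.
\end{definition}

\begin{definition}
Let $f,g\colon X\to Y$ be coarse maps and $R$ a generalised ray. A {\em coarse homotopy} from $f$ to $g$ is a map $F\colon X\times R\to Y$ such that $(x,t)\mapsto(F(x,t),t)$ is coarse, $F(-,0)=f$, and on each bounded set $F(-,t)=g$ for all large $t$.
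\end{definition}

Chains of such homotopies define {\em coarsely homotopic} maps and {\em coarse homotopy-equivalences}. Close maps are coarsely homotopic: use the metric ray and put $F(-,t)=g$ for $t>0$.

\begin{definition}
Let $D$ and $Y$ be unital coarse spaces, let $S\subseteq D$, and let $f\colon S\to Y$ be coarse. Then $D\cup_fY$ is the quotient of $D\sqcup Y$ by the relation $x\sim f(x)$. Its coarse structure is generated by the images of entourages under the quotient map $\pi$.
\end{definition}

\begin{lemma} \label{quotient}
The map $\pi\colon D\sqcup Y\to D\cup_fY$ is coarse.
\end{lemma}

\begin{proof}
It is controlled by definition. If $K\subseteq D\sqcup Y$ is bounded, then so is $K'=(K\cap Y)\cup f[K\cap S]$, and hence so is
$$\pi^{-1}\pi[K]\subseteq K\cup K'\cup f^{-1}[K'].$$
Thus points have bounded preimages, and if $T$ has bounded preimage then so does $\pi(M)[T]=\pi[M[\pi^{-1}T]]$. Every bounded set of the quotient lies in $\pi(M)^k(x)$ for some entourage $M$, integer $k$ and point $x$, so it has bounded preimage.
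\end{proof}

\section{Coarse homology theories} \label{hom}

A decomposition $Z=A\cup B$ is {\em coarsely excisive} if for each entourage $E$ there is an entourage $E'$ with $E[A]\cap E[B]\subseteq E'[A\cap B]$.

\begin{definition}
A {\em coarse homology theory} is a sequence of functors $HX_p$, $p\in\mathbb Z$, from coarse spaces and coarse maps to Abelian groups, which agree on coarsely homotopic maps, together with a natural long exact sequence
$$\to HX_p(A\cap B)\to HX_p(A)\oplus HX_p(B)\to HX_p(Z)\to HX_{p-1}(A\cap B)\to$$
for each coarsely excisive decomposition $Z=A\cup B$. The first two maps shown are induced by the inclusions, with the usual signs. A {\em natural transformation} of theories is a sequence of natural transformations $\tau\colon HX_p\to HX'_p$ that commutes with the maps in these sequences.
\end{definition}

Given $\tau$, call a space $X$ {\em good} if $\tau\colon HX_p(X)\to HX'_p(X)$ is an isomorphism for all $p$. By naturality, goodness is invariant under coarse homotopy-equivalence, and in particular under coarse equivalence.

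\begin{lemma} \label{five}
Suppose that $Z=A\cup B$ is coarsely excisive and that $A$ and $B$ are good. Then $Z$ is good if and only if $A\cap B$ is good.
\end{lemma}

\begin{proof}
Apply the five lemma to the map between the two long exact sequences.
\end{proof}

\section{Generalised rays} \label{rays}

The following lemma is the general form of example 2.1 of \cite{M2}.

\begin{lemma} \label{trace}
Let $W$ be a Hausdorff space with a compatible unital coarse structure. If there is a proper continuous surjection $\gamma\colon[0,\infty)\to W$, then $W$ is coarsely equivalent to a generalised ray.
\end{lemma}

\begin{proof}
Declare $E$ to be an entourage of $[0,\infty)$ when $\gamma(E)$ is an entourage of $W$. This is a unital coarse structure. Each entourage lies in an open one because $\gamma$ is continuous, and bounded sets have compact closure because $\gamma$ is proper. The map $\gamma$ is a coarse equivalence, and any set-theoretic section is an inverse.
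\end{proof}

\begin{proposition} \label{chain}
Let $L$ be a countably infinite unital coarse space whose bounded sets are finite. Then there is a coarsely excisive decomposition $Z=A\cup B$ such that $A\cap B$ is the coarse space $L$, and each of $A$, $B$ and $Z$ is coarsely equivalent to a generalised ray.
\end{proposition}

\begin{proof}
Identify the set $L$ with $\{(k^2,0)\mid k=0,1,2,\ldots\}\subseteq\R^2$. Let $\delta(t)$ be the distance from $t$ to the nearest square, and put
$$A=\{(t,\delta(t))\mid t\geq0\},\qquad B=\{(t,-\delta(t))\mid t\geq0\},\qquad Z=A\cup B.$$
Thus $Z$ is a chain of diamonds of increasing size, and $A\cap B=L$ as sets.

{\em The coarse structure.} Let $U_r\subseteq Z\times Z$ be the set of pairs at distance less than $r$ in the maximum metric. For $r>0$ and an entourage $M$ of $L$, put
$$N(r,M)=U_r\cup U_rMU_r.$$
The gaps between squares tend to infinity, so $U_r\cap(L\times L)$ is the union of the diagonal and a finite set. It is therefore an entourage of $L$. It follows that $MU_{2r}M$ and $N(r,M)\cap(L\times L)$ are entourages of $L$, and the latter contains $M$. Since
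$$N(r,M)\,N(r,M)\subseteq N(2r,\,M\cup MU_{2r}M),$$
the subsets of the sets $N(r,M)$ are closed under composition. The other axioms are immediate, so they form a unital coarse structure on $Z$. It restricts to the given structure on $L$.

This structure is compatible with the topology. Each $N(r,M)$ is open, being a union of products of open balls. Further, $U_r(z)\cap L$ is finite and $M$ takes finite sets to finite sets, so $N(r,M)(z)$ lies in a finite union of balls and has compact closure.

{\em The rays.} The closed subspaces $A$ and $B$ are properly parametrised by $t$. To trace $Z$, go one and a half times round each diamond in turn, from its left corner to its right corner. This path is also proper, so lemma \ref{trace} applies to all three spaces.

{\em Excision.} Given an entourage $E$, choose $r$ and $M$ with $E^{-1}E\subseteq N(r,M)$. Suppose that $(z,a)$ and $(z,b)$ lie in $E$, where $a=(t,\delta(t))\in A$ and $b\in B$. Then $(a,b)\in N(r,M)$. If $(a,b)\in U_rMU_r$, then $a\in U_r[L]$ by definition. If $(a,b)\in U_r$, then $\delta(t)<r$, because $b$ is in the lower half-plane, and again $a\in U_r[L]$. Hence $E[A]\cap E[B]\subseteq(EU_r)[L]$.
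\end{proof}

\section{Coarse $CW$-complexes} \label{CW}

\begin{definition}
A {\em coarse $n$-cell} is $\R^n\times[0,\infty)$ with a compatible unital coarse structure for which the inclusion of $\{0\}\times[0,\infty)$ is a coarse homotopy-equivalence. Its {\em boundary} is $\R^n\times\{0\}$.

A {\em finite coarse $CW$-complex} is the last term of a sequence of coarse spaces $X^0\subseteq\cdots\subseteq X^n$. Here $X^0$ is a non-empty\footnote{This is implicit in \cite{M1}, where the induction starts with one cell.} finite disjoint union of generalised rays. Each later $X^k$ is coarsely equivalent to a space formed from $X^{k-1}$ by attaching finitely many coarse $k$-cells along coarse maps defined on their boundaries.
\end{definition}

By a {\em net} in a coarse space we mean a countably infinite, coarsely dense subset that has finite intersection with every bounded set.

\begin{lemma} \label{net}
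Every finite coarse $CW$-complex has a net.
\end{lemma}

\begin{proof}
First let $D$ be an unbounded proper metric space with any compatible unital coarse structure, for instance a cell or a generalised ray. Fix $x_0\in D$ and an open entourage $M$ containing the diagonal. Cover each compact shell $\{x\mid k\leq d(x,x_0)\leq k+1\}$ by finitely many sets $M(x)$ with $x$ in that shell. The chosen points $x$ form a net, since infinitely many shells are non-empty and a bounded set meets only finitely many of them.

A finite disjoint union of spaces with nets has a net. A coarse map with coarsely dense image takes a net to a net: it is finite-to-one on the net, the image is coarsely dense, and bounded sets have bounded preimages. This applies to coarse equivalences and, by lemma \ref{quotient}, to the quotient maps that attach cells. A complex is built by these operations, so it has a net.
\end{proof}

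We can now prove theorem 5.10 of \cite{M1}, without its hypothesis on the one-point space.

\begin{theorem} \label{main}
Let $\tau$ be a natural transformation of coarse homology theories that is an isomorphism on every generalised ray. Then $\tau$ is an isomorphism on every space with a net, and on every space coarsely homotopy-equivalent to a finite coarse $CW$-complex.
\end{theorem}

\begin{proof}
Let $L$ be a net in $X$, and write $L=A\cap B$ as in proposition \ref{chain}. The spaces $A$, $B$ and $A\cup B$ are good by hypothesis, so $L$ is good by lemma \ref{five}. Hence $X$, being coarsely equivalent to $L$, is good. The last assertion follows from lemma \ref{net} and coarse homotopy-invariance.
\end{proof}

\section{Restricted rays} \label{restricted}

We attach the word {\em restricted} to the amended notions of \cite{M2}.

\begin{definition}
A generalised ray $R$ is {\em restricted} if the sum of two entourages is an entourage, and for each entourage $M$ both the union of the translates $M+(a,a)$, $a\geq0$, and the set
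$$\overline M=\{(u,v)\mid x\leq u,v\leq y\text{ for some }(x,y)\in M\}$$
are entourages. A {\em restricted $n$-cell} is a product $(R\sqcup R)^n\times R$ for such a ray, with boundary $(R\sqcup R)^n\times\{0\}$. A {\em restricted complex} is obtained by attaching finitely many restricted cells to a non-empty finite disjoint union of restricted rays.

A coarse homotopy $F$ is {\em restricted} if its ray is restricted and, for each bounded set $K$, the set of $x$ with $F(x,t)\in K$ for some $t$ is bounded.
\end{definition}

In this section all homotopies are restricted, including those in the definition of a coarse homology theory. Close maps are still homotopic, and section \ref{hom} applies unchanged.

We identify the two origins of $R\sqcup R$, obtaining a coarse space $V$ with underlying set $\R$, and use the cells $V^n\times R$. This alters the result of attaching a cell only by a coarse equivalence.\footnote{Let $\sigma$ be a section of the identification $q\colon(R\sqcup R)^n\to V^n$, and replace the attaching map $f$ by $f\sigma$. Since $\sigma q$ is close to the identity, applying $\sigma$ and $q$ off the boundary of the cell gives mutually inverse coarse equivalences of the two quotients.}

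Two observations will show that our maps are controlled. First, suppose that $D$ is attached to $Y$ along a non-empty subset. Then the images of the entourages of $D$ and of $Y$ already generate the structure of $D\cup_fY$. For unital $W$, the structure of $(D\cup_fY)\times W$ is likewise generated by those of $D\times W$ and $Y\times W$, because $M^k\times N\subseteq(M\times N)^k$ when $N$ contains the diagonal. So a map on either space is controlled if it is controlled on the two pieces.

Second, let $M$ be a symmetric entourage of $R$ containing the diagonal, and let $(s,s')\in M$. The numbers $\min(s,t)$ and $\min(s',t)$ are either equal or both between $s$ and $s'$, so they form a pair in $\overline M$. Changing one variable at a time, we see that $\min\colon R\times R\to R$ is controlled, and the same holds for $\max$. For $x\in V^n$ put $|x|=\max_i|x_i|$, with $|x|=0$ if $n=0$, and let $x\wedge t$ be the result of truncating each coordinate to $[-t,t]$. Then the maps $x\mapsto|x|$ and $(x,t)\mapsto x\wedge t$ are controlled.

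We cut a cell along a cone. A collar of constant width, as used in lemma 5.7 of \cite{M1} and theorem 4.5 of \cite{M2}, does not suffice, because the rest of the cell need not keep its coarse structure in the quotient. For example, if the Euclidean half-plane is attached to a ray by $x\mapsto|x|$, then the points $(x,1)$ and $(-x,1)$ become uniformly close.

\begin{lemma} \label{cone}
Let $Y$ be unital, and let $X=(V^n\times R)\cup_fY$ for a coarse map $f\colon V^n\to Y$. Then there is a coarsely excisive decomposition $X=B\cup C$ with $B$ coarsely homotopy-equivalent to $Y$, with $C$ coarsely homotopy-equivalent to $R$, and with $B\cap C$ coarsely equivalent to $V^n$.
\end{lemma}

\begin{proof}
Put $C_0=\{(x,s)\mid s\geq|x|\}$, and let
$$B=Y\cup\pi[\{(x,s)\mid s\leq|x|\}],\qquad C=\pi[C_0].$$
Define $c\colon X\to C_0$ by $c(\pi(x,s))=(x\wedge s,s)$ on the cell and by $c(y)=(0,0)$ on $Y$. This map is well defined and controlled, and $c\pi$ is the identity on $C_0$. So $\pi$ identifies the coarse spaces $C_0$ and $C$. Under this identification $B\cap C$ is the graph $\{s=|x|\}$, which is isomorphic to $V^n$.

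The retraction $c$ maps $B$ into $B\cap C$. If $(z,u)$ and $(z,b)$ lie in an entourage $E$, where $u\in C$ and $b\in B$, then $(u,c(b))=(c(u),c(b))$ lies in the entourage $c(E^{-1}E)$. Hence the decomposition is coarsely excisive.

Now consider the maps
$$G((x,s),t)=(x\wedge t,s)\ \text{ on }C,\qquad H(\pi(x,s),t)=\pi(x,\min(s,t))\ \text{ on }X,$$
where $H$ fixes $Y$. Both are controlled, and on a bounded set both are the identity for large $t$. The map $H$ preserves $B$, and we restrict it to $B$. The map $G$ leaves $s$ unchanged, and $s$ bounds $|x|$ on $C$. The map $H$ leaves $x$ unchanged, and $|x|$ bounds $s$ on the part of the cell defining $B$. Together with lemma \ref{quotient}, this shows that the points whose tracks meet a given bounded set form a bounded set. So $G$ and $H$ are restricted homotopies.

At $t=0$, the map $G$ is the coarse retraction of $C$ onto the axis $R$. The map $H$ at $t=0$ is the retraction $B\to Y$ given on the cell by $\pi(x,s)\mapsto f(x)$. This is controlled by the first observation, and it is coarse because $f$ is coarse and $s\leq|x|$. These retractions are the required equivalences.
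\end{proof}

The following is theorem 4.5 of \cite{M2}.

\begin{theorem}
Let $\tau$ be a natural transformation of coarse homology theories that is an isomorphism on the point and on every restricted ray. Then $\tau$ is an isomorphism on every space coarsely homotopy-equivalent to a restricted complex.
\end{theorem}

\begin{proof}
We show by induction on $n\geq0$ that attaching an $n$-cell to a good unital space gives a good space. The space $V^0$ is a point, and $V^{k+1}$ is obtained from $V^k$ by attaching two $k$-cells along the identity. So the cases $k<n$ show that $V^n$ is good. The case $n$ then follows from lemmas \ref{cone} and \ref{five}.

A non-empty finite disjoint union of restricted rays is coarsely equivalent to a point with $0$-cells attached. Hence every restricted complex is good, and coarse homotopy-invariance gives the result.
\end{proof}

\begin{thebibliography}{9}

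\bibitem{BE} U.~Bunke and A.~Engel, {\em Homotopy theory with bornological coarse spaces}, Lecture Notes in Mathematics 2269, Springer, 2020.

\bibitem{HPR} N.~Higson, E.~K.~Pedersen and J.~Roe, {\em $C^\ast$-algebras and controlled topology}, $K$-Theory 11 (1997), 209--239.

\bibitem{HRY} N.~Higson, J.~Roe and G.~Yu, {\em A coarse Mayer--Vietoris principle}, Math. Proc. Cambridge Philos. Soc. 114 (1993), 85--97.

\bibitem{M1} P.~D.~Mitchener, {\em Coarse homology theories}, Algebr. Geom. Topol. 1 (2001), 271--297.

\bibitem{M2} P.~D.~Mitchener, {\em Addendum to ``Coarse homology theories''}, Algebr. Geom. Topol. 3 (2003), 1089--1101.

\bibitem{M3} P.~D.~Mitchener, {\em Descent and the $KH$-assembly map}, arXiv:1209.3979 (2012).

\end{thebibliography}

\end{document}
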